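# Universal shadow thresholds for the phase transitions of anti-de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what the shadow of an anti-de Sitter (AdS) black hole reveals about its thermodynamic phase when the matter content is unknown. For static spherical solutions of Einstein's equations with $g_{tt}g_{rr}=-1$, in any dimension $D\ge4$, we prove that energy conditions confine phase transitions to shadows below universal sizes. Let $b$ be the critical impact parameter and $l$ the curvature radius. In four dimensions, all Davies points and all states of negative heat capacity have $b/l\le2/\sqrt5$, and all first-order transitions have $b/l<\sqrt{27/28}$. If the tangential pressure decays no faster than that of a Maxwell field, all critical points and small black hole phases lie at or below the Reissner-Nordström-AdS critical value $b/l\approx0.7967$. The three thresholds are optimal. The first two also hold for Kerr-Newman-AdS black holes viewed along the axis. In geometrothermodynamics, the first threshold bounds the singular set of the curvature $R^{II}$, which diverges to $+\infty$ at every critical point.

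## I. Introduction

Horizon-scale imaging has made the shadow one of the most studied features of a black hole. In AdS spacetimes the shadow also carries thermodynamic information. Photon orbits jump at the transition between small and large black holes [1, 2], and the shadow radius can take the place of the horizon radius in the equation of state [3–6].

Ladino, Romero-Figueroa and Quevedo [7] combined this idea with geometrothermodynamics (GTD) [8]. For the Reissner-Nordström-AdS (RN-AdS) black hole, they located the divergences of the heat capacity and of the GTD curvature in terms of the shadow radius. They also found that the critical shadow radius seen from a distance $r_O$ is at least $0.7967\,r_O$. The approach has since been extended to Kerr-AdS [9] and to asymptotically flat black holes [10], and it is reviewed in [11]. In these works a family of solutions is chosen first, and its phases are then mapped to shadows. The resulting numbers apply only to that family.

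Model-independent statements come from a different line of work, which uses energy conditions to bound the shadow in terms of the horizon radius or the mass [12–14]. Specific heat bounds related to energy conditions have also been proposed, with Schwarzschild-AdS as a limiting case [15]. We borrow from this literature the strategy of comparing with a vacuum solution. To our knowledge, it has not been used to decide thermodynamic stability from the shadow.

The goal of this work is to do so. We show that the values taken by the shadow at three known transitions are sharp upper bounds for a whole class of matter models. These transitions are the Davies and Hawking-Page points of Schwarzschild-AdS and the critical point of RN-AdS. A single shadow measurement can therefore certify stability without identifying the model.

In Sec. II, we define the class of black holes and derive a comparison inequality for their shadows. In Sec. III, we obtain the three thresholds, and in Sec. IV we include rotation. Sections V and VI treat GTD and the microstructure, and Sec. VII contains our conclusions. Optimality is proved in Appendix A. We set $G=c=\hbar=k_B=1$.

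## II. Shadow of static AdS black holes

Let $D=n+2\ge4$ and $\Lambda=-n(n+1)/2l^2$. Consider the line element

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_n^2 \tag{1}$$

with a smooth source $T^\mu{}_\nu=\mathrm{diag}(-\rho,-\rho,p,\dots,p)$. Einstein's equations reduce to the conservation law $r\rho'=-n(\rho+p)$ and

$$(r^{n-1}f)'=r^{n-2}\Big[(n-1)w+(n+1)\frac{r^2}{l^2}\Big],\qquad w\equiv1-\frac{16\pi r^2\rho}{n(n-1)} . \tag{2}$$

The conservation law gives

$$w'=\frac{16\pi r\,\sigma}{n(n-1)},\qquad \sigma\equiv(n-2)\rho+np . \tag{3}$$

For a static observer with velocity $u^\mu$, we have $\sigma/n=(T_{\mu\nu}-T^\gamma{}_\gamma\, g_{\mu\nu}/n)u^\mu u^\nu$. We use two conditions on the matter, which does not include $\Lambda$.

**(A)** $\rho\ge0$ and $\sigma\ge0$. Equivalently, $w\le1$ and $w$ is nondecreasing.

**(B)** $r^{2n}\sigma$ is nondecreasing. Equivalently, $r^{2n-1}w'$ is nondecreasing.

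Condition (A) follows from the weak and strong energy conditions and is assumed throughout. In four dimensions it holds for every causal nonlinear electrodynamics with zero vacuum energy, because such theories satisfy the dominant and strong energy conditions [16]. Condition (B) says that $\sigma$ decays no faster than for a Maxwell field. It is needed only for the third threshold.

Both conditions hold for positive densities $\rho\propto r^{-2-k}$ with $0\le k\le2n-2$. This covers string clouds, Wu-Yang fields and the Maxwell field, for which $w=1-Q^2/r^{2n-2}$ in a suitable normalization of $Q$. They also hold for the Born-Infeld density $\rho\propto\gamma-1$, with $\gamma=(1+{\rm const}\cdot r^{-2n})^{1/2}$. Indeed, in that case $r^{2n}\sigma\propto n/\gamma-2/(\gamma+1)$, which is positive and decreasing in $\gamma$. Sums of admissible densities are again admissible.

A thermodynamic family is obtained by fixing $l$ and the profile $\rho(r)$, that is, the charges and couplings, and varying the integration constant in (2). Let $\Omega_n$ be the area of the unit sphere and $\kappa=n\Omega_n/16\pi$. Define $M(r)$, up to an irrelevant constant, by setting $M'(r)/\kappa$ equal to the right-hand side of (2). The solution with horizon radius $r_h$ has mass $M(r_h)$, and

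$$f(r)=\frac{M(r)-M(r_h)}{\kappa r^{n-1}},\qquad S=\frac{\Omega_nr_h^n}{4},\qquad T=\frac1{4\pi}\Big[\frac{(n-1)w(r_h)}{r_h}+\frac{(n+1)r_h}{l^2}\Big]. \tag{4}$$

These quantities satisfy $dM=T\,dS$. We consider states with $T>0$. The bracket in (2) is strictly increasing, so these states fill a half-line in $r_h$, and for each of them $f>0$ on $r>r_h$.

Null geodesics obey $\dot r^2=E^2-L^2V$ with $V=f/r^2$, and $V\to1/l^2$ at infinity. We define the critical impact parameter $b$ and the angle $\alpha\in(0,\pi/2]$ by

$$b^{-2}=\sup_{r>r_h}V,\qquad \sin\alpha=b/l . \tag{5}$$

If $b<l$, the supremum is attained at a photon sphere $r_{ps}$. A static observer at $r_O>r_{ps}$ then sees a shadow of half-angle $\alpha_O$, with $\sin^2\alpha_O=b^2V(r_O)$ [17]. Thus $\alpha$ is the half-angle seen from infinity. Since $w\le1$ implies $V\le l^{-2}+r^{-2}$, the shadow radius used in [7] satisfies

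$$r_{sh}=r_O\sin\alpha_O\le\sqrt{r_O^2+l^2}\,\sin\alpha . \tag{6}$$

By (4), $V(r)$ decreases strictly with the mass at each fixed $r$. Hence $\alpha$ is nondecreasing in $r_h$, and strictly increasing while $\alpha<\pi/2$. This is the monotonicity on which shadow thermodynamics relies [3, 6].

For a given state, introduce

$$x=\frac r{r_h},\qquad W(x)=\frac{l^2}{r_h^2}\,w(r_hx),\qquad\lambda=W(1),\qquad\nu=\frac{n+1}{n-1}. \tag{7}$$

The same function $W$ determines the temperature along the family and the shadow of the chosen state:

$$T(r_hx)=\frac{(n-1)r_h}{4\pi l^2}\,\theta(x),\qquad\theta(x)\equiv\frac{W(x)}x+\nu x, \tag{8}$$

$$\cot^2\alpha=\mathcal D[W]\equiv\sup_{x\ge1}\ x^{-n-1}\Big[(n-1)\int_1^xy^{n-2}W(y)\,dy-1\Big]. \tag{9}$$

The functional $\mathcal D$ is monotone in $W$. For a constant $W=\lambda>0$, the function to be maximized is $\lambda x^{-2}-(1+\lambda)x^{-n-1}$. Its maximum lies at $x^{n-1}=(n+1)(1+\lambda)/2\lambda$, which gives

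$$\mathcal D[\lambda]=\frac\lambda\nu\left[\frac{2\lambda}{(n+1)(1+\lambda)}\right]^{2/(n-1)} . \tag{10}$$

This is an increasing bijection of $(0,\infty)$ onto itself. Define the decreasing function $\lambda_0(\alpha)$ by $\mathcal D[\lambda_0]=\cot^2\alpha$, with $\lambda_0(\pi/2)=0$. It equals $l^2/r_0^2$, where $r_0$ is the horizon radius of the Schwarzschild-AdS black hole with the same $\alpha$.

By (A), $W(x)\ge\lambda$ for $x\ge1$. For $\lambda>0$ this yields $\cot^2\alpha\ge\mathcal D[\lambda]$, and therefore

$$\lambda\le\lambda_0(\alpha). \tag{11}$$

For $\lambda\le0$ the inequality is trivial. Equation (11) bounds a horizon quantity by an optical one, with no reference to the matter model.

## III. Shadow thermodynamics of static AdS black holes

### A. Local stability

Let $C=T\,dS/dT$ be the heat capacity along the family. Since $T>0$, we have $\theta(1)=\lambda+\nu>0$, and (8) gives

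$$\frac SC=\frac{\theta'(1)}{n\,\theta(1)}=\frac{W'(1)+\nu-\lambda}{n(\nu+\lambda)} . \tag{12}$$

Here $W'(1)\ge0$, and $(\nu-\lambda)/(\nu+\lambda)$ decreases with $\lambda$, so we can apply (11). The resulting bound vanishes at $\lambda_0=\nu$, where (10) gives $\mathcal D[\nu]=n^{-2/(n-1)}$. We have proved the following.

**Result 1.** *Under (A), every state satisfies*

$$\frac SC\ \ge\ \frac{\nu-\lambda_0(\alpha)}{n\,[\nu+\lambda_0(\alpha)]}, \tag{13}$$

*with equality for Schwarzschild-AdS. In particular, $0<C<\infty$ whenever $\alpha>\alpha_D$, where*

$$\tan\alpha_D=(D-2)^{1/(D-3)} . \tag{14}$$

*All Davies points, where $C$ diverges, and all states with $C<0$ have $\alpha\le\alpha_D$.*

### B. First-order phase transitions

Fix a state with temperature $T_h=T(r_h)$, and let $F(r)=M(r)-T_hS(r)$. The stationary points of $F$ are the black holes at temperature $T_h$, and its values there are their free energies. From $F'=S'(T-T_h)$ and (8),

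$$F(r_hx)-F(r_h)=\frac{(n-1)\kappa r_h^{n+1}}{l^2}\int_1^xy^{n-2}\big[W(y)-\lambda+(y-1)(\nu y-\lambda)\big]dy .$$

The difference $W(y)-\lambda$ is nonnegative for $y>1$ and nonpositive for $y<1$. It therefore contributes a nonnegative amount for every $x>0$. Dropping it and integrating the rest, we obtain

$$\frac{F(r_hx)-F(r_h)}{\kappa r_h^{n+1}/l^2}\ \ge\ x^{n-1}(x-1)^2+(n-1)(1-\lambda)\int_1^xy^{n-2}(y-1)\,dy . \tag{15}$$

The last integral is positive for $x\neq1$. Hence $r_h$ is the unique global minimum of $F$ if $\lambda\le1$. By (11), this is guaranteed by $\lambda_0(\alpha)\le1$.

Now let two phases $r_1<r_2$ coexist, with equal temperatures and free energies. Apply (15) with $r_h=r_2$ and $x=r_1/r_2$. The left-hand side vanishes, so $\lambda>1$. The integral is at most $(1-x)^2/2$, so $\lambda\ge1+2x^{n-1}/(n-1)$. In addition, Rolle's theorem gives a Davies point strictly between $r_1$ and $r_2$. By monotonicity, its shadow is larger than that of $r_1$.

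**Result 2.** *Assume (A), and define $\alpha_{HP}$ by $\lambda_0(\alpha_{HP})=1$, that is,*

$$\tan\alpha_{HP}=\sqrt{\frac{D-1}{D-3}}\;(D-1)^{1/(D-3)} . \tag{16}$$

*A black hole with $\alpha\ge\alpha_{HP}$ has strictly lower free energy than every other member of its family at the same temperature. Coexisting phases $r_1<r_2$ satisfy*

$$\alpha_1<\alpha_D,\qquad\alpha_2<\alpha_{HP},\qquad\Big(\frac{r_1}{r_2}\Big)^{n-1}\le\frac{n-1}2\,[\lambda_0(\alpha_2)-1] . \tag{17}$$

The angle $\alpha_{HP}$ is that of Schwarzschild-AdS at the Hawking-Page transition $r_h=l$ [18]. The last inequality in (17) shows that the shadow of the large phase alone forces a minimum jump in entropy.

### C. Critical points

We now add condition (B). Consider a state with $T'=0$ and $T''\le0$. This includes all critical points, where $T'=T''=0$, and all local maxima of the temperature. By (8),

$$W(1)=\nu+W'(1),\qquad W''(1)\le-2\nu .$$

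Condition (B) gives $W''(1)\ge-(2n-1)W'(1)$, so that $W'(1)\ge2\nu/(2n-1)$. It also gives $W'(x)\ge W'(1)\,x^{1-2n}$ for $x\ge1$. Integrating, we find

$$W(x)\ \ge\ W_c(x)\equiv\frac\nu{n-1}\Big[n-\frac{x^{2-2n}}{2n-1}\Big],\qquad x\ge1 . \tag{18}$$

For the Maxwell field at its critical point, every one of these inequalities is an equality. Thus $W_c$ is the profile of the critical RN-AdS black hole [19], and (9) gives $\cot^2\alpha\ge\mathcal D[W_c]\equiv\cot^2\alpha_c$.

To evaluate this number, put $z=x^{n-1}$, $A=n\nu/(n-1)$ and $B=\nu/[(n-1)(2n-1)]$. The function in (9) becomes

$$x^{-2}\big[A-(1+A+B)z^{-1}+Bz^{-2}\big].$$

It is stationary when $(2n-1)z^2-2(n^2-n+1)z+1=0$. Only the larger root $z_c$ exceeds $1$, and it gives the maximum,

$$\cot^2\alpha_c=\frac{z_c^{-2/(n-1)}}{n-1}\Big[n-\frac1{(2n-1)z_c^2}\Big]. \tag{19}$$

Since $W_c>\nu$, we have $\alpha_c<\alpha_D$.

Call a state $r_1$ a *small phase* if it has $0<C<\infty$ and some $r_2>r_1$ has the same temperature, or if it coexists with some $r_2>r_1$. In both cases $T$ has a local maximum inside $(r_1,r_2)$. In the second case this follows from $\int_{r_1}^{r_2}(T-T_h)\,dS=0$. Monotonicity then gives $\alpha(r_1)<\alpha_c$. Finally, two minima of $T$ always enclose a maximum.

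**Result 3.** *Under (A) and (B), all critical points and all local maxima of $T$ have $\alpha\le\alpha_c$, and all small phases have $\alpha<\alpha_c$. Each family has at most one Davies point with $\alpha>\alpha_c$, and it is a nondegenerate minimum of $T$.*

### D. Four dimensions

For $D=4$, we have $\sigma=2p$, $z_c=1+\sqrt{2/3}$ and $\cot^2\alpha_c=48\sqrt6-117$. The thresholds are the following.

| States | Conditions | Bound on $b/l$ | Angle |
|---|---|---|---|
| Critical points and small phases | (A), (B) | $\sqrt{(29+12\sqrt6)/92}\approx0.7967$ | $52.8^\circ$ |
| Davies points and $C<0$ | (A) | $2/\sqrt5\approx0.8944$ | $63.4^\circ$ |
| First-order transitions | (A) | $\sqrt{27/28}\approx0.9820$ | $79.1^\circ$ |

None of them can be lowered, in this or any other dimension (Appendix A).

The first entry is the constant found in [7] for RN-AdS. By (6), it bounds the critical shadow radius of every model satisfying (A) and (B):

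$$r_{shc}\le\sin\alpha_c\,\sqrt{r_O^2+l^2}.$$

The other entries carry over to finite distance in the same way. For $r_O=100$ and $l=10$, no Davies point in any model satisfying (A) has $r_{sh}>89.89$. The Schwarzschild-AdS value given in [7] is $89.85$.

## IV. Shadow thermodynamics of the Kerr-Newman-AdS black hole

In Boyer-Lindquist coordinates, the four-dimensional Kerr-Newman-AdS solution is characterized by

$$\Delta=(r^2+a^2)(1+r^2/l^2)-2mr+q^2,\qquad\Xi=1-a^2/l^2>0 .$$

Its thermodynamic variables are $M=m/\Xi^2$, $J=aM$, $Q=q/\Xi$ and $S=\pi(r_h^2+a^2)/\Xi$, and the first law gives $T=(\partial M/\partial S)_{J,Q,l}$ [20]. We hold $J$, $Q$ and $l$ fixed.

Light rays reaching the axis have zero axial angular momentum. Their radial potential is $E^2(r^2+a^2)^2-\mathcal K\Delta$, where $\mathcal K$ is the Carter constant [21]. On the axis, $-g_{tt}=g^{rr}=\Delta/(r^2+a^2)$. An observer at rest there sees a ray at an angle whose squared sine is $(\mathcal K/E^2)V(r_O)$, where $V=\Delta/(r^2+a^2)^2$. The shadow is therefore a disk, and (5) applies with this $V$.

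Introduce the radial variable $R^2=(r^2+a^2)/\Xi$, so that $S=\pi R_h^2$, and the functions

$$M_0(R)=\frac12\Big(R+\frac{R^3}{l^2}+\frac{Q^2}R\Big),\qquad K(R)=|J|\sqrt{\frac1{R^2}+\frac1{l^2}} .$$

Substitution gives $\Delta=2\Xi^2(RM_0-Mr)$ and $M^2r^2=R^2(M^2-K^2)$. Hence

$$V=\frac2{R^3}\Big[M_0(R)-\sqrt{M^2-K(R)^2}\Big]. \tag{20}$$

The horizon condition reproduces the fundamental equation $M=\mathcal M(R_h)$ of [20], with $\mathcal M=\sqrt{M_0^2+K^2}$.

We now associate a static black hole with each rotating one. Define the constant $\chi\in[0,\pi/2)$ by $M_0(R_h)=M\cos\chi$ and $K(R_h)=M\sin\chi$, and let

$$\tilde M(R)=M_0(R)+K(R)\tan\chi .$$

This is the mass function of a family of Sec. II, with $n=2$ and

$$\tilde w(R)=2\tilde M'-\frac{3R^2}{l^2}=1-\frac{Q^2}{R^2}-\frac{2|J|\tan\chi}{R^2\sqrt{1+R^2/l^2}} .$$

The function $\tilde w$ is nondecreasing and at most $1$, so (A) holds. We compare the rotating black hole with the member of this family that has horizon radius $R_h$. Its mass is $\tilde M(R_h)=M/\cos\chi$.

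The Cauchy-Schwarz inequality gives two relations:

$$\mathcal M(R)\ge\tilde M(R)\cos\chi,\qquad\sqrt{M^2-K(R)^2}\,\cos\chi+K(R)\sin\chi\le M . \tag{21}$$

The first holds for all $R>0$, with equality at $R_h$. It follows that $T=\tilde T\cos\chi$ and $\mathcal M_{,SS}\ge\tilde M_{,SS}\cos\chi$ at $R_h$. Therefore

$$\frac SC\ge\frac S{\tilde C},\qquad F(R)-F(R_h)\ge\big[\tilde F(R)-\tilde F(R_h)\big]\cos\chi . \tag{22}$$

The second relation in (21) holds for $R\ge R_h$. Inserted in (20), it gives

$$V\ \ge\ \frac{2}{R^3}\big[\tilde M(R)-\tilde M(R_h)\big]=\tilde V .$$

Thus $\alpha\le\tilde\alpha$ and $\lambda_0(\tilde\alpha)\le\lambda_0(\alpha)$. The rotating black hole is at least as stable as its static partner, and its shadow is no larger. Applying Results 1 and 2 to the partner, we obtain the following.

**Result 4.** *Every Kerr-Newman-AdS black hole with $T>0$ satisfies (13) with $n=2$, where $C$ is taken at fixed $J,Q,l$ and $\alpha$ is measured on the axis. If $\tan\alpha>2$, then $0<C<\infty$. If $\tan\alpha\ge3\sqrt3$, the black hole is the unique state of lowest free energy in its family at that temperature.*

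The profile $\tilde w$ violates (B) for $J\ne0$, and we do not claim that Result 3 extends to rotation.

## V. Geometrothermodynamics

As in [7], we treat the black hole as a quasi-homogeneous system in which $l$ is a thermodynamic variable. We also allow the scale $Q$ of the matter to vary, writing $w=1-u(\zeta)$ with $\zeta=r^{n-1}/Q$. We take $u$ positive, strictly decreasing with $u'<0$, and integrable at infinity. The fundamental equation is

$$M(S,Q,l)=\kappa\Big[r_h^{n-1}+\frac{r_h^{n+1}}{l^2}+Q\int_{\zeta_h}^\infty u(\zeta)\,d\zeta\Big], \tag{23}$$

with weights $\beta_S:\beta_Q:\beta_l:\beta_M=n:(n-1):1:(n-1)$. The choice $u=\zeta^{-2}$ gives RN-AdS, and $Q$ is then the charge. Differentiating, we find

$$M_{,QQ}=-\frac{\kappa\,\zeta_h^2\,u'(\zeta_h)}Q>0,\qquad M_{,ll}=\frac{6\kappa r_h^{n+1}}{l^4}>0,\qquad M_{,Ql}=0 .$$

The condition $\sigma>0$ is thus equivalent to strict convexity of the mass in $Q$. With $\beta_M=1$, the second GTD metric [7] is

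$$g^{II}=M\big(-M_{,SS}\,dS^2+M_{,QQ}\,dQ^2+M_{,ll}\,dl^2\big). \tag{24}$$

It degenerates exactly at the Davies points $M_{,SS}=0$. By Result 1, *the curvature $R^{II}$ is regular at every state with $\alpha>\alpha_D$, for every profile $u$ and in every dimension.*

The same thresholds apply at fixed potential $\phi=M_{,Q}$. This potential is a strictly monotone function of $\zeta_h$ alone, so fixing it fixes $w(r_h)$. Equations (4) and (23) then give

$$\frac S{C_\phi}=\frac{\nu-\lambda}{n(\nu+\lambda)},\qquad M-TS-\phi Q=\frac{\kappa r_h^{n+1}}{n\,l^2}\,(\lambda-1). \tag{25}$$

By (11), $0<C_\phi<\infty$ for $\alpha>\alpha_D$. Likewise, the grand potential is negative for $\alpha>\alpha_{HP}$. The Hawking-Page transition at fixed $\phi$, studied for RN-AdS in [7], therefore occurs only at $\alpha\le\alpha_{HP}$.

## VI. On the microstructure near Davies points

In GTD, positive curvature is interpreted as repulsive interaction and negative curvature as attractive interaction [7]. The divergence of $R^{II}$ at Davies points is well known [7, 22]. Here we determine its sign. According to Appendix B, as a Davies point is approached from any direction, $M_{,SS}^2R^{II}\to\Gamma$, where

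$$M\,\Gamma=\frac12\Big(\frac{M_{,SSQ}^2}{M_{,QQ}}+\frac{M_{,SSl}^2}{M_{,ll}}\Big)-M_{,SSS}\ \partial_S\ln\Big(M\sqrt{M_{,QQ}M_{,ll}}\Big). \tag{26}$$

At a critical point, $M_{,SSS}=0$. Moreover, $M_{,SSl}\ne0$, because the only term of (23) containing $l$ is proportional to $S^{(n+1)/n}/l^2$. Hence $\Gamma>0$, and *$R^{II}\to+\infty$ at every critical point of every model* (23). The repulsive behavior seen in [7] near the RN-AdS critical point is therefore independent of the matter content.

For four-dimensional RN-AdS, we can evaluate (26) along the whole Davies curve. Use $s=S/\pi$ as a coordinate, which leaves $R^{II}$ unchanged, and set $l=1$ after differentiating. On the curve, $Q^2=s(1-3s)/3$ and $M=\frac23s^{1/2}$, and

$$\frac{M_{,ssQ}^2}{M_{,QQ}}+\frac{M_{,ssl}^2}{M_{,ll}}=\frac{3(1-2s)}{16s^{7/2}},\qquad M_{,sss}=\frac{6s-1}{8s^{5/2}},\qquad\partial_s\ln\Big(M\sqrt{M_{,QQ}M_{,ll}}\Big)=\frac{3(1+2s)}{4s}.$$

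It follows that

$$M\,\Gamma=\frac{3\,(1-3s-6s^2)}{16\,s^{7/2}} . \tag{27}$$

On this curve, the numerator of $R^{II}$ printed in [7] reduces to a multiple of the same polynomial once the prefactor $2$ of its $S^4$ term is removed. We take that factor to be a misprint.

The polynomial vanishes at $s_*=(\sqrt{33}-3)/12$, which corresponds to $l_*=Q/\sqrt{2s_*^3}\approx1.08\,l_c$, with $l_c=6Q$. The divergence at the small black hole Davies point, $s<1/6$, is always positive. At the large black hole Davies point, it is positive for $l_c<l<l_*$ and negative for $l>l_*$. The attractive large black hole branch found in [7] at $l=1.3\,l_c$ thus does not persist down to $l_c$.

## VII. Conclusions

We have shown that the shadow constrains the thermodynamic phase of an AdS black hole even when the matter model is unknown. Under condition (A), a shadow with $\alpha>\alpha_D$ guarantees local stability, and one with $\alpha\ge\alpha_{HP}$ guarantees global stability. With condition (B), the RN-AdS critical shadow is the largest at which a critical point can occur. These statements hold in every dimension and are optimal. The first two extend to Kerr-Newman-AdS through an exact comparison with a static solution.

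The results have a definite scope. They concern Einstein gravity with $p_r=-\rho$ and a matter profile independent of the mass, so they do not cover scalar hair or higher-curvature theories. Stability means thermodynamic stability within a family. The shadow is that of null geodesics of the spacetime metric, and not that of the effective photon metrics of nonlinear electrodynamics. Off-axis observers and rotation in higher dimensions are left for future work.

## Appendix A: Optimality of the thresholds

**The threshold $\alpha_D$.** Schwarzschild-AdS has a Davies point at $\alpha_D$ and has $C<0$ for every $\alpha<\alpha_D$.

Conversely, take RN-AdS with $Q=r_h^{n-1}$. Then $\lambda=0$, so this state is locally and globally stable by (12) and (15). Its profile is $W=(l^2/r_h^2)(1-x^{2-2n})$. As a function of $l^2/r_h^2$, the quantity $\mathcal D[W]$ is finite and convex, hence continuous, and it ranges from $0$ to $\infty$. Every $\alpha\in(0,\pi/2)$ is therefore the shadow of a stable black hole. The shadow alone determines the sign of $C$ if and only if $\alpha>\alpha_D$, apart from the borderline value itself.

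**The threshold $\alpha_{HP}$.** For RN-AdS at temperature $T$,

$$F_Q(r)=\kappa r^{n-1}\Big(1+\frac{r^2}{l^2}-\frac{4\pi Tr}n\Big)+\frac{\kappa Q^2}{r^{n-1}} .$$

We have $F_Q\ge F_0$, and $F_Q\to F_0$ locally uniformly on $r>0$ as $Q\to0$. For $T$ in a bounded range, the minimizers of $F_Q$ therefore accumulate only at minimizers of $F_0$ on $r\ge0$.

Let $T_{HP}=n/2\pi l$. The minimizer of $F_0$ is $r=0$ for $T<T_{HP}$ and the large Schwarzschild-AdS radius for $T>T_{HP}$. At $T_{HP}$, the minimizers are $0$ and $l$. For small $Q$, the minimizer of $F_Q$ must then jump at a temperature tending to $T_{HP}$, with $r_2\to l$. Along these first-order transitions $W\to1$ uniformly on $x\ge1$, so $\alpha_2\to\alpha_{HP}$.

**The threshold $\alpha_c$.** It is attained by RN-AdS. Condition (B) cannot be dropped. The profile $w=1-(r_0/r)^k$ satisfies (A) and has a critical point with

$$W=\nu\Big[\frac{k+2}k-\frac{2x^{-k}}{k(k+1)}\Big].$$

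As $k\to\infty$, we have $W\to\nu$ uniformly on $x\ge1$, so $\alpha\to\alpha_D$.

**The role of the strong energy condition.** It cannot be replaced by the dominant energy condition. In $D=4$, take $8\pi\rho=2/l^2$ for $r\le r_0$, where $r_0>l$. Continue $\rho$ smoothly with $0\le-r\rho'\le4\rho$, so that $|p|\le\rho$, and with $\rho\propto r^{-4}$ at large $r$.

For $r_h<r_0$, the temperature is $4\pi T=1/r_h+r_h/l^2$, so $r_h=l$ is a Davies point. It is an event horizon, because $w+3r^2/l^2>0$ everywhere. On $l\le r\le r_0$ we have $w<0$, and hence $V<l^{-2}$. Beyond $r_0$ we have $V\le l^{-2}+r_0^{-2}$. Therefore $\cot\alpha\le l/r_0$, and this Davies point has a shadow arbitrarily close to $\pi/2$.

## Appendix B: The GTD curvature near a Davies point

Consider a metric $g=\epsilon\,dS^2+h_{ij}dX^idX^j$, with $h$ smooth and positive definite. Let $k_{ij}=\frac12\partial_Sh_{ij}$ and $k=h^{ij}k_{ij}=\partial_S\ln\sqrt{\det h}$. We use the convention in which spheres have positive curvature. For either sign of $\epsilon$, the Gauss and Ricci equations for the surfaces of constant $S$ give

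$$R=\frac{\frac12h^{ij}\epsilon_{,i}\,\epsilon_{,j}+k\,\epsilon_{,S}}{\epsilon^2}-\frac{\nabla_h^2\epsilon+2k_{,S}+k^2+k_{ij}k^{ij}}\epsilon+R_h .$$

At a zero of $\epsilon$, the product $\epsilon^2R$ therefore tends to $\frac12h^{ij}\epsilon_{,i}\epsilon_{,j}+k\,\epsilon_{,S}$.

For the metric (24), $\epsilon=-MM_{,SS}$ and $h=M\,\mathrm{diag}(M_{,QQ},M_{,ll})$. At a Davies point, $\epsilon_{,S}=-MM_{,SSS}$ and $\epsilon_{,i}=-MM_{,SSi}$. Substituting and dividing by $M^2$ yields (26).
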